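\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\kB}{k_{\text{B}}}
\newcommand{\Ang}{\text{\AA}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vskip 2cm
\centerline{\Large \bf Cooling of rock by mirror matter:}
\centerline{\Large \bf solid-state heat transfer and a geothermal limit}
\vskip 2cm

\noindent
A mirror matter fragment embedded in rock takes heat from its host and emits
it as mirror photons. So far this effect has been estimated by treating both
solids as classical gases, and it has only been proposed as a search method.
We calculate the heat transfer between two vibrating solids quantum
mechanically, to leading order in the kinetic mixing $\epsilon$, and bound it
from both sides in closed form. For $|\epsilon|\lesssim 10^{-8}$ the gas
estimate is too large by a factor of more than 5000. We then derive a lower
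bound on the cooling power of a convex fragment of any size, without assuming
that it equilibrates with its host. Combined with published temperatures from
the KTB borehole, this limits the volume fraction of stony mirror grains in
that rock to $5\times10^{-12}$, for radii up to $100\ \mu$m and
$|\epsilon|\ge10^{-10}$. This is three orders of magnitude below the best
sensitivity projected for a centrifuge search. A limit of about
$6\times10^{-9}$ remains at $|\epsilon|=10^{-12}$.

\end{titlepage}

If parity is an exact symmetry of nature, each known particle can have a mirror
partner of the same mass\cite{ly,flv}. Some or all of the dark matter could then
be mirror matter (see Ref.\cite{review} for a review). Three of its properties
matter for a search on Earth:
\begin{itemize}
\item
Mirror atoms have the same chemistry as ordinary atoms, so they can condense
into dust and stones.
\item
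The elastic, thermal and optical constants of a mirror solid equal those of
its ordinary counterpart, and are therefore known.
\item
A warm mirror solid emits mirror photons, to which ordinary rock is
transparent.
\end{itemize}

The two kinds of matter can exchange heat because of kinetic
mixing\cite{flv,holdom},
\begin{equation}
\mathcal{L}=\frac{\epsilon}{2}F^{\mu\nu}F'_{\mu\nu},
\end{equation}
which produces a Coulomb force, reduced by a factor $\epsilon$, between ordinary
and mirror charges. Positronium experiments require
$|\epsilon|\lesssim10^{-7}$\cite{vigo}. If mirror matter is all of the dark
matter, structure formation requires
\begin{equation}\label{range}
|\epsilon|\lesssim4\times10^{-10}
\end{equation}
\cite{fv}, and direct detection gives further constraints that depend on the
halo model\cite{lux}. We write $\epsilon_{10}\equiv|\epsilon|/10^{-10}$.

Mitra and Foot\cite{centrifuge} estimated that this force holds a fragment in
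the ground if its size is below about $\epsilon_{10}$ cm. They proposed
centrifuging soil, with a projected sensitivity of at best $10^{-8}$ by weight
for fragments larger than $100\ \mu$m. Foot and Yoon\cite{footyoon} pointed out
that a buried fragment also cools its surroundings. Foot and
Mitra\cite{imprint} estimated the heat transfer from the kinetic theory of gases,
and concluded that fragments reach the temperature of their host for
$|\epsilon|\gtrsim10^{-12}$. They found the cooling to be detectable for
fragments larger than about a centimetre, and remarked that many small ones
would also do.

We know of no later solid-state calculation of this heat transfer, and of no
abundance limit based on it. Geophysical data bound the total mirror mass
inside the Earth at the level of a few times $10^{-3}$ Earth masses\cite{iv}.
For other kinds of new physics, the Earth's heat budget has been used to
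constrain annihilating dark matter\cite{mbb} and the emission of axions and
massive dark photons\cite{dav}. Borehole gradients have been used to constrain
heat conduction by captured dark matter\cite{nfm}.

Eq.(\ref{range}) makes the problem harder than it was in Ref.\cite{imprint}.
The fragments that stay in the ground are small, and their equilibration can no
longer be taken for granted. We will obtain the transfer rate for solids, then
the power that a fragment is guaranteed to remove, and finally a limit from
existing data.

Let the ordinary solid have temperature $T$, number density $n$, atomic mass $m$
and atomic number $Z$. Let $g(\omega)$ be its phonon density of states,
normalized to one. Primes denote the mirror solid. For compounds, the rates
below are summed over pairs of elements. We use the standard model of thermal
neutron scattering\cite{squires}, which is also used in dark matter
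detection\cite{multi}: the solids are harmonic and isotropic, and interference
between different atoms is neglected (the incoherent approximation). Each
nucleus carries its electrons with it, so its charge at wave number $k$ is
$Ze\,s(k)$, for which we take
\begin{equation}
s(k)=\frac{k^2}{k^2+k_s^2}.
\end{equation}
The two lattices are assumed not to be in registry. Define, in Gaussian units,
\begin{equation}\label{defs}
\lambda=\epsilon ZZ'e^2,\qquad x=\frac{\hbar\omega}{\kB T},\qquad
h(\omega)=\frac{\hbar\,g(|\omega|)}{2m\omega\,(1-e^{-x})},
\end{equation}
\begin{equation}
u^2=\frac{\hbar}{2m}\int_0^\infty\frac{g}{\omega}\coth\frac{x}{2}\,d\omega,
\qquad
w^2=\frac{\hbar}{2m}\int_0^\infty\frac{g}{\omega}\tanh\frac{x}{4}\,d\omega .
\end{equation}
Here $u^2$ is the mean square displacement of an atom along one axis. Put
$U=u^2+u'^2$.

In Appendix A we show that, to order $\epsilon^2$, the heat passing to the
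mirror solid per unit time and volume is
\begin{equation}\label{series}
\frac{dQ}{dV}=\frac{8\pi nn'\lambda^2}{\hbar}
\sum_{p,p'\ge1}\frac{\Gamma(p+p'-\frac12)\,\eta_{p+p'}}
{p!\,p'!\;U^{p+p'-1/2}}
\int_{-\infty}^{\infty}\omega\,h^{*p}(-\omega)\,h'^{*p'}(\omega)\,d\omega .
\end{equation}
The symbol $h^{*p}$ denotes a $p$-fold convolution, and the screening factors
$\eta_l\le1$ are given in Eq.(\ref{etal}). The term $(p,p')$ involves $p$
ordinary and $p'$ mirror phonons. Every term has the sign of $T-T'$, so every
truncation underestimates the transfer. For all $T'<T$ we obtain
\begin{equation}\label{sandwich}
G_-\,(T-T')\le\frac{dQ}{dV}\le G_+\,(T-T'),
\end{equation}
where
\begin{eqnarray}
G_-&=&\frac{\pi^{3/2}nn'\lambda^2\kB}{mm'}\;\frac{\eta}{U^{3/2}}
\int_0^\infty\frac{g\,g'}{\omega^2}\,\frac{x}{e^x-1}\,d\omega,\label{Gm}\\
G_+&=&\frac{2\pi^{3/2}nn'\lambda^2\kB}{mm'}\;\frac{b}{uw(u+w)},\label{Gp}
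\end{eqnarray}
and
\begin{equation}\label{eta}
\eta=\frac{0.8}{(1+0.8\,Uk_s^2)^2\,(1+0.8\,Uk_s'^2)^2},\qquad
b=\sup_\omega\frac{g(\omega)}{\omega^2}.
\end{equation}
All quantities in $G_\pm$ are evaluated at the higher temperature $T$. Neither
$T-T'\ll T$ nor classical statistics is assumed. The upper bound uses only a sum
rule on the mirror side, so the mirror material may even be anharmonic or
liquid.

For numerical values we take the parameters of Ref.\cite{imprint},
$m=m'=20\,m_{\text{proton}}$ and $n=n'=10^{23}/\text{cm}^3$. We add $Z=Z'=10$,
the Thomas--Fermi value $k_s=k_s'=4.6\ \Ang^{-1}$, and a Debye spectrum with
$\Theta=600$ K. We will call this material \emph{stony}. At 300 K,
\begin{equation}\label{numbers}
2.2\,\epsilon_{10}^2\ \le\ \frac{dQ/dV}{T-T'}\ \le\ 180\,\epsilon_{10}^2
\qquad\text{in W/(cm}^3\,\text{K)}.
\end{equation}
Whenever the higher of the two temperatures lies between 260 K and 550 K,
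\begin{equation}\label{Gunif}
G_-\ge0.5\,\epsilon_{10}^2\ \text{W/(cm}^3\,\text{K)}.
\end{equation}
The expansion parameter is $|\lambda|/\hbar v\simeq6\times10^5|\epsilon|$, with
$v=(\kB T/m)^{1/2}$. It is small for every allowed $\epsilon$.

In the units of Eq.(\ref{numbers}), the rate of Ref.\cite{imprint} near
equilibrium is $10^6\epsilon_{10}^2$ for $|\epsilon|\lesssim10^{-8}$. This
exceeds our upper bound by a factor of more than 5000. One reason is that it
rests on the low-momentum limit of the screened Coulomb cross section, whereas
the thermal momentum $mv/\hbar\simeq11\ \Ang^{-1}$ is larger than $k_s$.

The correction has physical consequences. Take $|\epsilon|=10^{-12}$ and a sphere
of radius $100\ \mu$m, with emissivity at least $1/2$, in rock at 300 K. At
$T'=210$ K it would emit at least $5.5$ mW per cm$^2$ of surface, while
Eq.(\ref{numbers}) lets it receive at most $5.4$ mW per cm$^2$. It must
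therefore be colder than 210 K, far from equilibrium.

We thus need a result for the cooling power that does not assume equilibrium.
Consider a convex fragment $B$ of volume $V$ that fits inside a sphere of radius
$R$. The host has conductivity $\kappa$, and temperature $T_0$ far from the
fragment. The fragment has conductivity $\kappa'$. In a steady state,
\begin{equation}\label{pde}
\kappa\nabla^2T=\frac{dQ}{dV},\qquad
-\kappa'\nabla^2T'=\frac{dQ}{dV}\quad\text{in }B,\qquad
-\kappa'\partial_nT'=F\quad\text{on }\partial B,
\end{equation}
and $\nabla^2T=0$ outside $B$. Here $F\ge0$ is the emitted mirror photon flux.
We neglect incident mirror radiation. About the emission we assume only that
\begin{equation}\label{emis}
F\ge\mu\sigma T'^4\quad\text{when}\quad\tfrac34T_0\le T'\le T_0,
\end{equation}
where $\sigma$ is the Stefan--Boltzmann constant and $\mu\le1$ is a lower bound
on the emissivity. Let $G$ be any lower bound on $(dQ/dV)/(T-T')$ in $B$, such as
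Eq.(\ref{Gunif}). We prove in Appendix B that the radiated power $P$ obeys
\begin{equation}\label{power}
\frac{V}{P}\ \le\ \frac{R}{3\mu\sigma T_0^4}+\frac{4}{GT_0}
+\frac{4R^2}{T_0}\left(\frac{2}{5\kappa}+\frac{1}{15\kappa'}\right).
\end{equation}
The three terms represent emission, transfer between the two sectors, and
conduction. At a distance $r\gg R$ the thermal imprint is
\begin{equation}
\delta T(r)=-\frac{P}{4\pi\kappa r}.
\end{equation}

A grey sphere also obeys $P\le4\pi R^2\mu\sigma T_0^4$. So when the first term of
Eq.(\ref{power}) dominates, the two bounds meet, and for $\mu=1$ we recover the
imprint of Ref.\cite{imprint}. At 300 K the second term is negligible if
$R/\mu\gg8\,\epsilon_{10}^{-2}\ \mu$m. This puts the conclusion of
Ref.\cite{imprint} on a solid-state footing in the range
$|\epsilon|\ge10^{-9}$ that was its main concern, and Eq.(\ref{power}) continues
to apply where that conclusion fails.

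Now take stony grains with $R\le1$ cm in rock at
$275\text{ K}\le T_0\le550$ K, with $\kappa\ge2$ W/(m\,K) and
$\kappa'\ge1$ W/(m\,K). The host temperature at a grain is below $T_0$ by an
amount of order $\sigma T_0^4R/\kappa$. This is at most about 2 K at the cold end
of the range, so Eq.(\ref{Gunif}) applies. With $R$ in cm, the three terms of
Eq.(\ref{power}) are at most $10.3\,R/\mu$, $0.03/\epsilon_{10}^2$ and
$0.4\,R^2$, in cm$^3$/W. Hence
\begin{equation}\label{VP}
\frac{V}{P}\le\left(\frac{11}{\mu}\,\frac{R}{\text{cm}}
+\frac{0.03}{\epsilon_{10}^2}\right)\frac{\text{cm}^3}{\text{W}}.
\end{equation}
For a given mass, small grains are the best coolers. Grains smaller than the
thermal wavelength have $\mu\propto R$\cite{imprint}, so $R/\mu$ stays finite and
their cooling per unit mass does not vanish. For $R=100\ \mu$m, $\mu=1/2$ and
$\epsilon_{10}=1$, each cubic centimetre of mirror dust removes at least 4 W.
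Radioactivity supplies a cubic centimetre of crustal rock with about
$10^{-12}$ W. This suggests looking for a distributed heat sink in a deep
borehole.

Suppose that grains fill a fraction $\phi(z)$ of the rock at depth $z$, spread
evenly in the horizontal directions. They remove a power $c(z)=\phi P/V$ per unit
volume. Assume that they have been in place for longer than the conduction time
of the column, a few million years. The upward heat flux $J=\kappa\,dT/dz$ then
satisfies
\begin{equation}
\frac{dJ}{dz}=c-H,
\end{equation}
where $H$ is the radiogenic heat production. Choose depths $0<z_1<z_2$. Let
$\Lambda(z)$ rise linearly from 0 at the surface to 1 at $z_1$, and fall linearly
to 0 at $z_2$. Write $\langle f\rangle=(2/z_2)\int_0^{z_2}\Lambda f\,dz$.
Integration by parts gives
\begin{equation}\label{three}
\langle c\rangle=\langle H\rangle+\frac{2}{z_2}\left(\bar J_2-\bar J_1\right),
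\end{equation}
where $\bar J_1$ and $\bar J_2$ are the mean fluxes in the upper and lower
intervals. No model of the Earth below $z_2$ is needed.

At the German deep drilling site KTB, the equilibrium temperature is
$118.6\,^\circ$C at $z_1=4.0$ km and about $260\,^\circ$C at
$z_2=9.1$ km\cite{ktb}. With a mean surface temperature near $7\,^\circ$C, the
mean gradient is about 28 K/km in both intervals. We adopt the following
deliberately wide brackets:
\begin{itemize}
\item
The mean gradient is at least 25 K/km above $z_1$ and at most 30 K/km below it.
This allows errors of about 10 K in the temperatures at the two ends.
\item
The conductivity lies between 2 and 4 W/(m\,K), a range typical of crystalline
rock. It may vary with depth in the least favourable way.
\item
The mean heat production is at most $3\ \mu$W/m$^3$, a value typical of granite.
The rocks drilled are mainly gneisses and metabasites\cite{pw}.
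\end{itemize}
Then $\bar J_1\ge50$ mW/m$^2$ and $\bar J_2\le120$ mW/m$^2$, and
Eq.(\ref{three}) gives $\langle c\rangle<2\times10^{-11}$ W/cm$^3$. We have not
modelled past climate, groundwater or lateral heat flow, but the brackets allow
the flux to change by an amount comparable to the flux itself. Using
Eq.(\ref{VP}) we arrive at
\begin{equation}\label{limit}
\boxed{\ \langle\phi\rangle\ <\ \frac{2.2\times10^{-12}}{\mu}
\left(\frac{R}{100\ \mu\text{m}}\right)
+6\times10^{-13}\left(\frac{10^{-10}}{\epsilon}\right)^2\ }
\end{equation}
for $R\le1$ cm. The limit applies to the combined volume of all convex stony
grains that fit in a sphere of radius $R$ and have emissivity at least $\mu$
between 200 K and 550 K. The mass fraction is about $1.2\,\phi$.

Take $\mu=1/2$, a moderate value for a silicate larger than the thermal
wavelength. For $|\epsilon|\ge10^{-10}$ the limit is $5\times10^{-12}$ at
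$R=100\ \mu$m and $4.5\times10^{-10}$ at $R=1$ cm. Both are below the projected
centrifuge sensitivity of $10^{-8}$, the first by three orders of magnitude. At
$R=100\ \mu$m the limit is about $6\times10^{-11}$ for $|\epsilon|=10^{-11}$, and
about $6\times10^{-9}$ for $|\epsilon|=10^{-12}$. These couplings lie below the
range claimed for the centrifuge.

Eq.(\ref{limit}) is a statement about one column of crust, under the assumptions
listed above. It is not a statistical confidence limit. The model of the solids
enters only through its second term, which scales as $1/G$. Suppose, for example,
that the real spectra reach the Debye law only for
$\omega<\omega_0<\omega_D$, where $\hbar\omega_D=\kB\Theta$. At fixed $U$,
Eq.(\ref{Gm}) shows that this term grows by at most $(\omega_D/\omega_0)^3$.
Every solid has such an acoustic part in its spectrum.

We have also neglected the absorption of mirror photons emitted by other grains.
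This is self-consistent near the limit, where the whole column emits of order
$0.1$ W/m$^2$, compared with $\sigma T^4>300$ W/m$^2$. A far denser population
could trap its own radiation, and Eq.(\ref{limit}) is not derived for that case.
Such a population would, however, have a mirror photosphere radiating to space at
a rate of order $\sigma T^4$, thousands of times the geothermal flux. On this
order-of-magnitude argument it too would have been noticed.

A local deposit, such as those suggested at impact sites in
Refs.\cite{footyoon,imprint}, is not excluded by Eq.(\ref{limit}).
Eq.(\ref{VP}) does guarantee a signal from one. For $\mu=1/2$ and
$|\epsilon|\ge10^{-10}$:
\begin{itemize}
\item
A wide layer at depth $d$ that removes a power $W$ per unit area lowers the
temperature beneath it by $Wd/\kappa$, if the surface temperature is fixed.
Grains with $R\le1$ mm remove at least $0.13$ W/g. So 10 g/m$^2$ of them at
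$d=1$ m give a deficit of at least $0.6$ K, for $\kappa=2$ W/(m\,K).
\item
A single sphere of radius $100\ \mu$m, weighing $14\ \mu$g, absorbs at least
$16\ \mu$W. In a calorimeter, a sample containing it would act as a heat sink that
never runs down.
\end{itemize}

To conclude, we have calculated the heat transfer between an ordinary and a
mirror solid, Eq.(\ref{series}), and found it to be far smaller than the earlier
gas estimate. Small fragments need not equilibrate with their host, but they
always remove at least the power given by Eq.(\ref{power}). That is enough to
turn the thermal imprint from a proposed search into a limit, Eq.(\ref{limit}),
which already goes beyond the projected reach of the centrifuge.

\vskip 1.3cm
\noindent
{\large \bf Appendix}

\appendix
\section{Calculation of the heat transfer between solids}

Let both solids fill a box of volume $\Omega$, and let
$\rho_{\mathbf k}=\sum_je^{-i\mathbf k\cdot\mathbf r_j}$, summed over the ordinary
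nuclei. The interaction is
\begin{equation}
H_I=\frac1\Omega\sum_{\mathbf k}v_k\,\rho_{-\mathbf k}\,\rho'_{\mathbf k},
\qquad v_k=\frac{4\pi\lambda\,s(k)s'(k)}{k^2}.
\end{equation}
Each solid is in equilibrium at its own temperature, since its internal
relaxation is much faster than the exchange. The dynamic structure factor is
\begin{equation}
S(k,\omega)=\frac1{n\Omega}\sum_{i,f}p_i\,|\langle f|\rho_{\mathbf k}|i\rangle|^2\,
\delta\!\left(\omega-\frac{E_f-E_i}{\hbar}\right),
\end{equation}
with thermal weights $p_i$. It satisfies $S(k,-\omega)=e^{-x}S(k,\omega)$.

Averaging over the relative position of the two solids removes the cross terms
between different $\mathbf k$. We weight each golden rule transition by the energy
$\hbar\omega$ gained by the mirror solid, and find
\begin{equation}\label{golden}
\frac{dQ}{dV}=\frac{2\pi nn'}{\hbar}\int\frac{d^3k}{(2\pi)^3}\,v_k^2
\int_{-\infty}^\infty\omega\,S(k,-\omega)\,S'(k,\omega)\,d\omega .
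\end{equation}
For $\omega>0$ put $N=1/(e^x-1)$ and
$\chi=S(k,\omega)-S(k,-\omega)\ge0$, and similarly for the mirror solid. Detailed
balance turns Eq.(\ref{golden}) into
\begin{equation}\label{positive}
\frac{dQ}{dV}=\frac{16\pi nn'\lambda^2}{\hbar}\int_0^\infty\frac{dk}{k^2}\,s^2s'^2
\int_0^\infty\omega\,\chi\,\chi'\,(N-N')\,d\omega .
\end{equation}
This form of the golden rule is familiar from two-temperature
plasmas\cite{plasma}. As a check on the normalization, the structure factors of
classical free particles give the Landau--Spitzer rate
\begin{equation}
\frac{dQ}{dV}=\frac{4\sqrt{2\pi}\,nn'\lambda^2\,\kB(T-T')}
{mm'\,(\kB T/m+\kB T'/m')^{3/2}}\int\frac{dk}{k}\,s^2s'^2 ,
\end{equation}
where the last factor, suitably cut off, is the Coulomb logarithm.

For a harmonic solid in the incoherent approximation, the standard multiphonon
expansion\cite{squires} reads
\begin{equation}\label{multi}
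S(k,\omega)=e^{-k^2u^2}\left[\delta(\omega)
+\sum_{p\ge1}\frac{k^{2p}}{p!}\,h^{*p}(\omega)\right].
\end{equation}
The elastic terms drop out of Eq.(\ref{golden}) because of the factor $\omega$.
The remaining $k$ integrals are
\begin{equation}\label{etal}
\int_0^\infty k^{2l-2}e^{-k^2U}s^2s'^2\,dk\equiv
\frac{\Gamma(l-\frac12)}{2\,U^{l-1/2}}\,\eta_l,\qquad l=p+p',
\end{equation}
where $\eta_l\le1$ because $s,s'\le1$. This gives Eq.(\ref{series}). Each $h^{*p}$
obeys detailed balance, so the frequency integral in Eq.(\ref{series}) equals
\begin{equation}
\int_0^\infty\omega\,h^{*p}(\omega)\,h'^{*p'}(\omega)\,(e^{-x}-e^{-x'})\,d\omega,
\end{equation}
which has the sign of $T-T'$. Summation and integration may therefore be
interchanged. The upper bound below shows that the series converges when $b$ is
finite.

At fixed $\omega$, $N$ is a convex function of $T$, because its derivative is
proportional to the Einstein heat capacity, which increases with $T$. It also
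vanishes at $T=0$. For $T'<T$ it follows that
\begin{equation}\label{convex}
\frac{N}{T}\le\frac{N-N'}{T-T'}\le\frac{\partial N}{\partial T}
=\frac{x}{4T\sinh^2(x/2)} .
\end{equation}

\vskip 0.3cm
\noindent{\it Lower bound.}
Keeping only $p=p'=1$ gives
\begin{equation}\label{onephonon}
\frac{dQ}{dV}\ge\frac{4\pi\hbar\,nn'\lambda^2}{mm'}
\int_0^\infty k^2e^{-k^2U}s^2s'^2\,dk\int_0^\infty\frac{gg'}{\omega}(N-N')\,d\omega .
\end{equation}
Since $u'$ increases with temperature, replacing $u'(T')$ by $u'(T)$ lowers the
right-hand side. Next put $y=k\sqrt U$ and keep only $y^2>1/2$. Under the
probability measure $(4/\sqrt\pi)\,y^2e^{-y^2}dy$ this region has weight
\begin{equation}
\text{erfc}(1/\sqrt2)+\sqrt{2/\pi}\;e^{-1/2}=0.801>0.8,
\end{equation}
and the mean of $1/y^2$ over it is $2\,\text{erfc}(1/\sqrt2)/0.801=0.792<0.8$. The
factor
\begin{equation}
s^2s'^2=(1+Uk_s^2/y^2)^{-2}(1+Uk_s'^2/y^2)^{-2}
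\end{equation}
is a decreasing convex function of $1/y^2$. By Jensen's inequality, the $k$
integral in Eq.(\ref{onephonon}) is at least $(\sqrt\pi/4)\,\eta\,U^{-3/2}$, with
$\eta$ as in Eq.(\ref{eta}). The left half of Eq.(\ref{convex}) now gives
Eq.(\ref{Gm}).

For stony material this argument uses only
$k>(2U)^{-1/2}>4.6\ \Ang^{-1}$. That exceeds $2\pi n^{1/3}=2.9\ \Ang^{-1}$, above
which the incoherent approximation is expected to be good\cite{multi}. The
integrand of Eq.(\ref{positive}) is nonnegative for any structure factors, so
coherent effects at smaller $k$ cannot spoil the bound.

\vskip 0.3cm
\noindent{\it Upper bound.}
Put $\tilde S=e^{-x/2}S$, so that $\chi=2\sinh(x/2)\,\tilde S$. The right half of
Eq.(\ref{convex}) gives
\begin{equation}\label{up1}
\chi\,(N-N')\le\frac{T-T'}{T}\,\frac{x/2}{\sinh(x/2)}\,\tilde S
\le\frac{T-T'}{T}\,\tilde S .
\end{equation}
The function $\tilde S$ is given by Eq.(\ref{multi}) with $h$ replaced by
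\begin{equation}
\tilde h=e^{-x/2}h=\frac{\hbar\,g(|\omega|)}{4m\omega\sinh(x/2)} .
\end{equation}
We have $\tilde h\le\kB Tb/2m$. Also $\int\tilde h\,d\omega=u^2-w^2$, because
$\coth y-1/\sinh y=\tanh(y/2)$. Hence
$\tilde h^{*p}\le(\kB Tb/2m)(u^2-w^2)^{p-1}$, and summing over $p$ gives, for
$\omega>0$,
\begin{equation}\label{up2}
\tilde S(k,\omega)\le\frac{\kB Tb}{2m}\;
\frac{e^{-k^2w^2}-e^{-k^2u^2}}{u^2-w^2}.
\end{equation}
For the mirror material we use only the exact $f$-sum rule,
$\int_0^\infty\omega\chi'\,d\omega=\hbar k^2/2m'$. Inserting this and
Eqs.(\ref{up1}) and (\ref{up2}) in Eq.(\ref{positive}), with $s,s'\le1$, gives
\begin{equation}
\frac{dQ}{dV}\le\frac{4\pi nn'\lambda^2\kB b}{mm'}\,(T-T')
\int_0^\infty\frac{e^{-k^2w^2}-e^{-k^2u^2}}{u^2-w^2}\,dk .
\end{equation}
The integral equals $\sqrt\pi/[2uw(u+w)]$, which proves Eq.(\ref{Gp}).

\vskip 0.3cm
\noindent{\it Numerical values.}
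For the Debye spectrum, $g=b\,\omega^2$ below $\omega_D$, with $b=3/\omega_D^3$.
Stony material has $\omega_D=7.86\times10^{13}$ s$^{-1}$ and
\begin{equation}
K\equiv\frac{\pi^{3/2}nn'\lambda^2\kB b}{mm'}=2.26\times10^{-6}\,\epsilon^2\ \text{W/K}.
\end{equation}
Then $G_-=K\eta D/U^{3/2}$ and $G_+=2K/[uw(u+w)]$, where $D$ is the mean of
$x/(e^x-1)$ weighted by $g$. This function is convex, so
$D\ge\bar x/(e^{\bar x}-1)$ with $\bar x=3\Theta/4T$. From
$1/y\le\coth y\le1/y+y/3$, and because $\tanh(y)/y$ decreases,
\begin{equation}
1\le\frac{m\omega_D^2u^2}{3\kB T}\le1+\frac{\Theta^2}{36T^2},\qquad
w^2\ge\frac{\hbar^2}{8m\kB T}\,\frac{\tanh(\Theta/4T)}{\Theta/4T}.
\end{equation}
At 300 K these give $U\le0.0134\ \Ang^2$, $\eta\ge0.353$, $D\ge0.43$,
$u\ge0.0775\ \Ang$ and $w\ge0.0304\ \Ang$. Eq.(\ref{numbers}) follows.

The factor $\eta/U^{3/2}$ decreases with $T$, while $D$ increases. At 550 K we have
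$U\le0.0229\ \Ang^2$ and $\eta\ge0.215$, and at 260 K we have $D\ge0.37$. Together
these give Eq.(\ref{Gunif}).

\section{Calculation of the cooling power}

The argument combines a linear lower bound on the emission with Thomson's
principle for the resistance of a conductor\cite{thomson}. Take any steady state
of Eq.(\ref{pde}) and write $dQ/dV=\mathcal G(\mathbf r)(T-T')$, so that
$\mathcal G\ge G>0$. Consider pairs $\mathbf f=(f,f')$, where $f$ is defined in all
space and vanishes at infinity, and $f'$ is defined in $B$. Put
\begin{equation}
\mathcal E(\mathbf f,\mathbf g)=\kappa\int\nabla f\cdot\nabla g
+\int_B\mathcal G\,(f'-f)(g'-g)+\kappa'\int_B\nabla f'\cdot\nabla g' .
\end{equation}
The temperature deficit $\mathbf a=(T_0-T,\,T_0-T')$ satisfies
\begin{equation}\label{weak}
\mathcal E(\mathbf a,\mathbf g)=\oint Fg'
\end{equation}
for every $\mathbf g$, where $\oint$ is the integral over $\partial B$. Choosing
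$\mathbf g=(\min(a,0),\min(a',0))$ gives
$\mathcal E(\mathbf g,\mathbf g)\le\mathcal E(\mathbf a,\mathbf g)\le0$. Hence
$a,a'\ge0$.

Let $\alpha=4\mu\sigma T_0^3$. Everywhere on the surface,
\begin{equation}\label{tangent}
F+\alpha a'\ge\frac{\alpha T_0}{4}.
\end{equation}
For $a'\le T_0/4$ this follows from Eq.(\ref{emis}) and
$T'^4\ge T_0^4-4T_0^3a'$. For $a'>T_0/4$ it follows from $F\ge0$.

Let $\boldsymbol\psi$ minimize the coercive quadratic functional
$\mathcal E(\boldsymbol\psi,\boldsymbol\psi)+\alpha\oint(1-\psi')^2$, and call the
minimum $C$. Cutting both components off at 1 cannot increase the functional, and
the minimizer is unique, so $\psi'\le1$. The minimizer satisfies
\begin{equation}\label{EL}
\mathcal E(\boldsymbol\psi,\mathbf g)=\alpha\oint(1-\psi')\,g' .
\end{equation}
Taking $\mathbf g=\boldsymbol\psi$ shows that $C=\alpha\oint(1-\psi')$. Taking
$\mathbf g=\mathbf a$ and comparing with Eq.(\ref{weak}) shows that
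$\oint F\psi'=\alpha\oint(1-\psi')a'$. Therefore, by Eq.(\ref{tangent}),
\begin{equation}\label{PC}
P=\oint F=\oint(1-\psi')(F+\alpha a')\ge\frac{CT_0}{4}.
\end{equation}

It remains to bound $C$ from below. Put the origin at the centre of the smallest
sphere enclosing $B$. By convexity this point belongs to the closure of $B$, so
$0\le\mathbf r\cdot\mathbf n\le R$ on the surface. Define $\mathbf j=\mathbf r/3V$,
which has $\nabla\cdot\mathbf j=1/V$ and $\oint j_n=1$. Let $\Phi$ vanish at infinity
and satisfy $-\nabla^2\Phi=1/V$ in $B$ and $\nabla^2\Phi=0$ outside. Two
integrations by parts give
\begin{equation}
1=\oint j_n(1-\psi')+\int_B\mathbf j\cdot\nabla\psi'
+\frac1V\int_B(\psi'-\psi)+\int\nabla\Phi\cdot\nabla\psi .
\end{equation}
The Cauchy--Schwarz inequality then yields
\begin{equation}\label{CS}
\frac1C\le\frac1\alpha\oint j_n^2+\frac1{\kappa'}\int_Bj^2+\frac1{GV}
+\frac1\kappa\int|\nabla\Phi|^2 .
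\end{equation}

Since $0\le j_n\le R/3V$, we have $\oint j_n^2\le R/3V$. Let $\ell\le R$ be the
distance from the origin to the surface in a given direction. Integrating over
the solid angle $o$,
\begin{equation}
\int_Bj^2=\frac1{9V^2}\int\frac{\ell^5}{5}\,do
\le\frac{R^2}{15V^2}\int\frac{\ell^3}{3}\,do=\frac{R^2}{15V}.
\end{equation}
Finally,
$\int|\nabla\Phi|^2=V^{-2}\int_B\int_B(4\pi|\mathbf r-\mathbf r'|)^{-1}$. By the
Riesz rearrangement inequality\cite{ll}, at fixed $V$ this is largest for a ball.
For a ball of radius $R_V\le R$ it equals $2R_V^2/5V$. Inserting these three bounds
in Eq.(\ref{CS}) and using Eq.(\ref{PC}) gives Eq.(\ref{power}).

\end{document}
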